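\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}

\newcommand{\JS}{\textsc{Jump Stability}}

\title{Jump Stability in Topological Distance Games: A Complexity Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a topological distance game, agents occupy nodes of a graph, and each agent weighs her utilities for the others by a decreasing function of their distance.
Bullinger and Suksompong proved that deciding the existence of a jump stable assignment is NP-complete for the reciprocal function on graphs with four components.
We show that, for every efficiently computable function, the problem is NP-complete already on a path or a cycle with a single empty node.
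We then determine its complexity on every hereditary graph class, and on the connected members of every such class: it is solvable in polynomial time if all but boundedly many nodes are mutual twins, and NP-complete otherwise.
We also characterize, for each number of agents, the graphs on which a jump stable assignment always exists.
\end{abstract}

\section{Introduction}

Your group has booked a long bench at a concert, with one place to spare.
Some members want to be near each other and some do not, and anyone who likes the spare place better than her own will move there.
Can you seat everybody so that nobody moves?
How long does it take to find out, and would another layout of the seats make your task easier?

\citet{BS} proposed \emph{topological distance games (TDGs)} as a model for such questions.
Agents are assigned to nodes of a topology graph, and the effect of one agent on another is scaled by a distance factor function.
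An assignment is \emph{jump stable} if no agent gains by moving to an empty node.
Their main complexity result on this notion \citep[Theorem~4.7]{BS} is that, for the reciprocal function, deciding existence is NP-complete on graphs with a constant number of components and linearly many nodes.
The proof uses four specially designed components and negative utilities.
For other functions, they derive hardness from hedonic games, with one clique for each agent.
They ask which topologies guarantee existence, and exactly when existence can be decided efficiently.

We answer the first question for all graphs and the second for all hereditary graph classes, in both cases with unrestricted utilities.

\subsection{Our Results}

In Section~\ref{sec:one}, we warm up by showing that hardness needs neither several components nor negative utilities.
For every distance factor function, the problem is NP-complete on trees of diameter four, even if each agent cares only about a single friend.

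In Section~\ref{sec:existence}, we characterize the graphs on which every game with $n$ agents has a jump stable assignment.
The answer does not depend on the distance factor function.
In particular, existence is guaranteed for all $n$ only on complete graphs, stars, and their complements.

In Section~\ref{sec:paths}, we strengthen the theorem of \citet{BS} in three respects at once: the function may be any efficiently computable one, the topology is a single path, and just one node is empty.
For the reciprocal function, polynomially bounded integer utilities suffice.
Hardness also holds on cycles, even with non-negative utilities.

Section~\ref{sec:dichotomy} contains our main result.
Consider a hereditary class of graphs, or the connected graphs in such a class.
For every efficiently computable function, the problem is solvable in polynomial time if the number of nodes outside a largest set of twins is bounded on the class, and NP-complete otherwise.

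\subsection{Related Work}

\citet{BS} give polynomial-time algorithms for non-negative utilities on cycles when each agent has at most one friend, and on paths when each agent has at most two.
Our results show that, unless $\mathrm{P}=\mathrm{NP}$, the first of these extends neither to trees nor to arbitrarily many friends.

The closest subsequent work is that of \citet{DEKS} on \emph{individual rationality} in TDGs, which requires every utility to be non-negative.
They prove hardness in many cases, including paths.
Their idea of letting two agents enforce the two opposite inequalities of a partition problem also appears in the last step of our Theorem~\ref{thm:paths}.
For jump stability, however, an agent's benchmark is an empty node whose position depends on the assignment, and most of our work goes into controlling this position.

When the topology consists of many disjoint edges, jump stability amounts to Nash stability of matchings, whose hardness is due to \citet{Aziz}.
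This is one of the five families in Lemma~\ref{lem:pairs}, and we claim no novelty for it.
Stability on graphs has also been studied when agents care only about their neighbors \citep{CCR}, have ideal distances to each other \citep{DEGKS}, or have anonymous preferences \citep{DESV}.
In the second of these models, \citet{DEGKS} handle stars by trying every occupant of the center; the easy half of our dichotomy uses the same observation.

Finally, the graph theory in Section~\ref{sec:dichotomy} follows known lines.
It rests on a theorem of \citet{BB}, on the description of graphs with many twin classes by \citet{Lozin}, and on an induction for induced matchings similar to that of \citet{CKOS}.

\section{Preliminaries}

A TDG has a set $N$ of $n$ agents and a simple undirected \emph{topology graph} $G=(V,E)$ with $|V|>n$.
A \emph{profile} $u$ specifies a utility $u_i(j)$ for all $i,j\in N$, where $u_i(i)=0$.
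If $u_i(j)>0$, then $j$ is a \emph{friend} of $i$.
Utilities that we do not specify are zero.
The \emph{distance factor function} $f\colon\mathbb Z_{\ge1}\to\mathbb R_{>0}$ is strictly decreasing.
For distinct nodes $v,w$, let $F(v,w)=f(d_G(v,w))$ if they lie in the same component, and $F(v,w)=0$ otherwise.

An \emph{assignment} is an injection $\lambda\colon N\to V$, and nodes outside its image are \emph{empty}.
Agent $i$ receives utility $\sum_{j\ne i}u_i(j)F(\lambda(i),\lambda(j))$.
Her \emph{surplus} with respect to an empty node $h$ is what she would lose by jumping there:
\[
\sigma_i(h)=\sum_{j\ne i}u_i(j)\bigl(F(\lambda(i),\lambda(j))-F(h,\lambda(j))\bigr).
\]
This expression is linear in $u$.
The jump is \emph{beneficial} if $\sigma_i(h)<0$, and $\lambda$ is \emph{jump stable} if no jump is beneficial.

For a fixed $f$, the problem \JS{} asks whether a TDG with rational utilities, written in binary, has a jump stable assignment.
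We call $f$ \emph{efficient} if $f(k)$ is rational and computable in time polynomial in $k$.
The \emph{reciprocal} function $f(k)=1/k$ is an example.
For efficient $f$, all surpluses of an assignment can be computed in polynomial time, so the problem is in NP.

A node is \emph{universal} if it is adjacent to all other nodes, and a \emph{leaf} if it has degree one.
Two nodes are \emph{twins} if every third node is adjacent to both or to neither.
This is an equivalence relation, and each \emph{twin class} is a clique or an independent set.
Any permutation of a twin class is an automorphism of $G$.
We write $\kappa(G)$ for the number of nodes outside a largest twin class.

Our reductions start from the NP-complete problems \textsc{Partition}, \textsc{Exact 3-Cover}, \textsc{Clique}, and \textsc{3-Partition} with numbers in unary \citep{GJ}.

\section{Warm-Up: One Friend per Agent}\label{sec:one}

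An agent who cares only about one friend has a beneficial jump exactly when some empty node is closer to that friend than she is.
The values of $f$ are then irrelevant, and so our first result needs no assumption on $f$.

\begin{theorem}
For any distance factor function, \JS{} is NP-complete when restricted to trees of diameter four and to profiles in which each agent has utility $1$ for one other agent and $0$ for the rest.
\end{theorem}

\begin{proof}
Stability can be verified by comparing distances.
For hardness, take a \textsc{3-Partition} instance $a_1,\dots,a_{3m}$ with sum $mB$ and $B/4<a_k<B/2$.
We may assume that $a_k\ge2$ for all $k$.
There are $n=(m+1)B$ agents, whose friendships form $m+1$ directed cycles of length $B$.
The tree consists of a star with $a_k$ nodes for each $k$, another $n+1$ \emph{large} stars with $B-1$ nodes each, and a root $z$ adjacent to the centers of all stars.

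Suppose that a 3-partition exists.
Let each of the first $m$ cycles fill the three stars of one triple in turn, visiting in each star first the leaves and then the center.
The last cycle visits $z$, the leaves of a large star, and the center of that star.
An agent whose friend is on a leaf is within distance $3$ of this friend, and no empty node is closer.
All other agents are adjacent to their friends.
The assignment is therefore jump stable.

Conversely, consider a jump stable assignment.
Some star is entirely empty.
An agent on a leaf whose friend lies outside her own star would gain by jumping to the center of the empty star.
Hence a friendship cycle can leave a star only from its center.
No cycle fits inside one star, so every star meets at most one cycle.

At least $m$ cycles avoid $z$.
Such a cycle enters every star that it meets from another star.
If it enters at the center, the entering step has length at least $2$, while all nodes of the star are within distance $1$ of the center.
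If it enters at a leaf, these numbers are $3$ and $2$.
In both cases, stability forces the star to be full.
Thus each of the $m$ cycles fills stars whose sizes add up to $B$.
None of these stars is large, because every star has at least two nodes.
This yields a 3-partition.
\end{proof}

\section{Guaranteed Existence}\label{sec:existence}

We next introduce a way of forcing agents to be exactly indifferent between their own node and every empty node.
Call a profile $u$ a \emph{circulation} if $u_i(j)=-u_j(i)$ for all $i,j$ and $\sum_j u_i(j)=0$ for all $i$.
An assignment is \emph{neutral} for a profile if all its surpluses are zero.

\begin{lemma}\label{lem:circ}
Let $u^1,\dots,u^q$ be circulations and let $u^0$ be any profile.
Choose $\delta,B>0$ such that every non-zero surplus, under any of these profiles and in any assignment, has absolute value in $[\delta,B]$.
Let $L=2+B/\delta$.
An assignment is jump stable for $\sum_{k=0}^qL^ku^k$ if and only if it is neutral for $u^1,\dots,u^q$ and jump stable for $u^0$.
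\end{lemma}

\begin{proof}
Sufficiency follows from linearity.
For necessity, observe that for a circulation $u$ and any empty node $h$,
\[
\sum_i\sigma_i(h)=\sum_{i\ne j}u_i(j)F(\lambda(i),\lambda(j))-\sum_jF(h,\lambda(j))\sum_iu_i(j)=0.
\]
Suppose that $\lambda$ is not neutral for some $u^k$ with $k\ge1$, and take the largest such $k$.
By the identity, some surplus under $u^k$ is at most $-\delta$.
The same surplus under the combined profile is at most $-\delta L^k+B(L^k-1)/(L-1)<0$.
A jump stable assignment is therefore neutral for all the circulations, and its surpluses are those under $u^0$.
\end{proof}

The \emph{triangle} on distinct agents $i,j,k$ is the circulation with $u_i(j)=u_j(k)=u_k(i)=1$ and utility $-1$ in the three reverse directions.
If $\lambda$ is neutral for it, then every empty node $h$ satisfies
\begin{equation}\label{eq:triangle}
F(\lambda(i),\lambda(j))-F(h,\lambda(j))=F(\lambda(i),\lambda(k))-F(h,\lambda(k)).
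\end{equation}

\citet{BS} noted that existence is guaranteed on stars, and that it can fail with two agents on any connected graph of diameter at least three.
Triangles allow us to give the complete picture.

\begin{theorem}\label{thm:existence}
Fix any distance factor function, and let $|V|>n\ge3$.
Every profile with $n$ agents admits a jump stable assignment on $G$ if and only if $G$ or its complement satisfies one of the following conditions:
\begin{enumerate}[(a)]
\item it has at least $n$ isolated nodes;
\item it has a universal node, at least $n-1$ leaves, and a set of $n$ pairwise non-adjacent twins.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with sufficiency.
If the agents are placed on $n$ isolated or $n$ universal nodes, all surpluses are zero.
For the other cases, write $U_i=\sum_ju_i(j)$.

Suppose that $G$ satisfies (b).
If some $U_i$ is non-negative, put $i$ on the universal node and the others on leaves.
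Then $i$ has surplus $(f(1)-f(2))U_i$, and the others have surplus zero.
If all $U_i$ are negative, put the agents on the non-adjacent twins.
Each surplus of an agent $i$ is then $0$ or $(f(2)-f(1))U_i>0$.

Suppose that the complement satisfies (b).
Then $G$ has an isolated node $v$, has $n-1$ nodes adjacent to all other nodes except $v$, and has $n$ pairwise adjacent twins.
If some $U_i$ is non-positive, put $i$ on $v$ and the others on those $n-1$ nodes.
Then $i$ has surplus $-f(1)U_i$, and the others have surplus zero.
If all $U_i$ are positive, put the agents on the adjacent twins.
Each surplus of an agent $i$ is then a non-negative multiple of $U_i$.

For necessity, assume that every profile admits a jump stable assignment.
Given signs $\varepsilon_i\in\{-1,1\}$, apply Lemma~\ref{lem:circ} to all triangles and to the profile with $u^0_i(j)=\varepsilon_i$ for $j\ne i$.
Let $\lambda$ be jump stable for the combined profile, and let $W=\lambda(N)$.

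Fix an empty node $h$.
By \eqref{eq:triangle}, the quantity $F(v,w)-F(h,v)-F(h,w)$ has the same value $c_h$ for all distinct $v,w\in W$.
Put $\gamma_h=-c_h/2$ and $\gamma_v=F(h,v)+c_h/2$ for $v\in W$.
Then $F(v,w)=\gamma_v+\gamma_w$ on $W\cup\{h\}$.
Since $n\ge3$, the values of $F$ on $W$ determine $\gamma$ on $W$, independently of $h$.
Hence
\begin{equation}\label{eq:additive}
F(v,w)=\gamma_v+\gamma_w\qquad\text{for all }v\in W\text{ and }w\in V\setminus\{v\}.
\end{equation}
Stability for $u^0$ now says that
\begin{equation}\label{eq:sign}
\varepsilon_i(\gamma_{\lambda(i)}-\gamma_h)\ge0\qquad\text{for every agent $i$ and empty node $h$.}
\end{equation}

\begin{claim}
The set $W$ is of one of the following types.
\begin{enumerate}[(I)]
\item $\gamma$ is constant on $W$, and $W$ consists of twins.
\item $W$ consists of a node $x$ and $n-1$ leaves adjacent to $x$, each with a smaller $\gamma$-value than $x$.
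\item $W$ consists of an isolated node $v$ and $n-1$ nodes adjacent to all other nodes except $v$. Moreover, $\gamma_v<\gamma_w$ for all $w\in V\setminus\{v\}$.
\end{enumerate}
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\vartriangleleft$}
If $\gamma$ is constant on $W$, then \eqref{eq:additive} gives type (I).
Otherwise, let $W^*$ be the set of maximizers of $\gamma$ in $W$.
Suppose that $v\in W\setminus W^*$ has a neighbor $x$.
Any $w\in W^*\setminus\{x\}$ would satisfy $F(w,x)>F(v,x)=f(1)$, so $W^*=\{x\}$.
We thus have type (II) unless some $v\in W\setminus W^*$ is isolated.
In that case $\gamma_w=-\gamma_v$ for every $w\ne v$, and $\gamma_v<0$ because $v\notin W^*$.
Each node of $W\setminus\{v\}$ then has the same positive $F$-value to all other nodes except $v$.
This value must be $f(1)$, which gives type (III).
\end{proof}

Now choose the signs so that both $1$ and $-1$ occur, and consider the type of $W$.
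\begin{itemize}
\item \emph{Type (I).}
By \eqref{eq:sign}, $\gamma$ is constant on $V$.
The nodes of $W$ are therefore all isolated or all universal, and (a) holds for $G$ or its complement.

\item \emph{Type (II).}
By \eqref{eq:sign} for an agent with sign $-1$, every empty node $h$ has $\gamma_h\ge\gamma_v$ for some leaf $v\in W$.
Hence $F(x,h)\ge f(1)$, and $x$ is universal.
Repeat the construction with all signs equal to $-1$.
The new set is not of type (III), since $G$ is connected.
It is not of type (II) either, since \eqref{eq:additive} and \eqref{eq:sign} would make its leaves adjacent to every empty node.
So it consists of $n$ twins.
If they are non-adjacent, $G$ satisfies (b).
If they are adjacent, \eqref{eq:additive} and \eqref{eq:sign} make them universal, and the complement satisfies (a).

\item \emph{Type (III).}
The graph has exactly one isolated node, and its complement has a universal node and $n-1$ leaves.
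Repeat the construction with all signs equal to $1$.
The new set is not of type (III), by \eqref{eq:sign}.
It is not of type (II) either: the isolated node would be empty, and \eqref{eq:additive} would make $\gamma$ constant on the set.
So it is of type (I).
Take a member $v$ with a neighbor $w$.
Every other member $v'$ satisfies $F(v,v')=2\gamma_v\ge\gamma_v+\gamma_w=f(1)$.
The $n$ twins are thus adjacent in $G$, and the complement satisfies (b).\qedhere
\end{itemize}
\end{proof}

For $n=2$, existence is guaranteed exactly when $G$ has an isolated or a universal node.
Indeed, unless the two utilities have opposite signs, a pair of nodes maximizing or minimizing $F$ is stable.
If $u_1(2)>0>u_2(1)$, then agent~$1$ stays put only if agent~$2$ is isolated or adjacent to her.
Agent~$2$ always stays put in the first case, and does so in the second exactly when $\lambda(1)$ is universal.
Together with Theorem~\ref{thm:existence}, where necessity follows from $n=|V|-1$, this shows that the graphs guaranteeing existence for every $n$ are the complete graphs, the stars, and their complements.

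\section{Paths and Cycles}\label{sec:paths}

We now turn to the bench from the introduction, and to the round table.

\begin{theorem}\label{thm:paths}
For any efficient distance factor function, \JS{} is NP-complete in each of the following cases:
\begin{enumerate}[(i)]
\item $G$ is a path and $|V|=n+1$;
\item $G$ is a cycle, $|V|=n+1$, and all utilities are non-negative.
\end{enumerate}
For the reciprocal function, (i) holds even if the utilities are integers bounded by a polynomial in $n$.
\end{theorem}

The reduction is built around one agent $y$, whose utility function has three parts of decreasing magnitude.
The first part fixes the positions of $y$, of the empty node, and of an agent who avoids $y$.
The second sorts the remaining agents, except that the members of $m$ pairs may trade places.
The orders within the pairs serve as binary variables.
The third part, together with the utilities of some further agents, imposes linear inequalities on these variables.

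\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $\ell_0,\dots,\ell_s$ be rational affine functions of $\xi\in\{0,1\}^m$, where $m\ge1$ and $\ell_1,\dots,\ell_s$ are non-constant.
For the cycle, we require $s=1$.
We construct a game that has a jump stable assignment if and only if some $\xi$ satisfies $\ell_r(\xi)\ge0$ for all $r$.

The agents are $y$ and $e$, \emph{checkers} $c_1,\dots,c_s$, and \emph{fans} $g,x_1,\bar x_1,\dots,x_m,\bar x_m$.
Thus $n=s+2m+3$.
The nodes of the path are $0,\dots,n$.
Those of the cycle are $-t,\dots,t$ in cyclic order, where $t=m+2$.
We write $h$ for the empty node, and put
\[
\delta=\min_{1\le k\le n}\bigl(f(k)-f(k+1)\bigr),\qquad \psi_i(v)=F(\lambda(i),v)-F(h,v).
\]

Every fan has utility $1$ for $y$, and $e$ has utility $-1$ for $y$.
The utilities of the checkers are specified below.
On the path they will have the following property:
\begin{itemize}
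\item[$(*)$] each checker has non-negative utilities and at least one friend, and each of her friends is $y$ or a fan.
\end{itemize}
Finally, $u_y=K_1w^1+K_2w^2+w^3$ for functions $w^1,w^2,w^3$ and positive numbers $K_1,K_2$ that we define in turn.

\medskip\noindent\emph{The first part.}
On the path, let $w^1(j)=-1$ for all $j\notin\{y,e\}$, and call an assignment \emph{framed} if
\[
\lambda(y)=0,\qquad h=n-1,\qquad\lambda(e)=n.
\]
On the cycle, let $w^1(e)=w^1(c_1)=1$, and call an assignment \emph{framed} if
\[
\lambda(y)=0,\qquad\lambda(c_1)=-1,\qquad h=t,\qquad\lambda(e)=-t.
\]
We identify assignments that differ by an automorphism of $G$.

\begin{claim}\label{cl:frame}
The surplus of $y$ under $w^1$ is zero in every framed assignment.
It is at most $-\delta$ in every other assignment in which no agent except possibly $y$ has a beneficial jump.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\vartriangleleft$}
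Let $D=d_G(\lambda(y),h)$.
In a framed assignment, the surplus is $-\sum_{k=1}^{D-1}(f(k)-f(D-k))=0$ on the path, and $(f(t)-f(1))+(f(1)-f(t))=0$ on the cycle.
Now suppose that no agent other than $y$ has a beneficial jump.
Then every fan is within distance $D$ of $y$, and $e$ is at distance at least $D$ from $y$.
There are at least three fans, so $D\ge2$.

On the path, we may assume that $\lambda(y)<h$.
No fan lies to the right of $h$.
By $(*)$, no checker does either, since jumping to $h$ would bring her closer to all her friends.
So only $e$ can lie to the right of $h$.
The agents between $y$ and $h$ do not include $e$, and their contributions to the surplus cancel as above.
An agent other than $e$ who is $k$ steps to the left of $y$ contributes $f(k+D)-f(k)\le-\delta$.
If there is no such agent, then $e$ is not to the left of $y$ either, because $D\ge2$.
In that case the assignment is framed.

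On the cycle, we may assume that $\lambda(y)=0$ and $h=D\le t$.
The $2(t-D)$ nodes at distance more than $D$ from $y$ can hold only $e$ and $c_1$, so $D\ge t-1$.
If $D=t-1$, these two agents occupy $\pm t$, and the surplus is $2f(t)-f(1)-f(2)\le-\delta$.
If $D=t$, then $e$ occupies $-t$ and contributes $f(t)-f(1)$.
The contribution of $c_1$ is $f(1)-f(t)$ if she is adjacent to $y$ and at distance $t$ from $h$, that is, on node $-1$.
On any other node it is smaller by at least $\delta$.
\end{proof}

\noindent\emph{The second part.}
In a framed assignment, list the remaining nodes as
\[
1,2,\dots,n-2\quad\text{(path)},\qquad\qquad 1,-2,2,-3,3,\dots,-(t-1),t-1\quad\text{(cycle)}.
\]
On the path, $\psi_y(k)=f(k)-f(n-1-k)$.
On the cycle, $\psi_y(k)=f(k)-f(t-k)$ and $\psi_y(-k)=f(k)-f(t+1-k)$.
In both cases, $\psi_y$ decreases by at least $\delta$ at each step of the list.
Group the remaining agents into the ordered blocks
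\begin{align*}
&\{c_1\},\dots,\{c_s\},\{x_1,\bar x_1\},\dots,\{x_m,\bar x_m\},\{g\}&&\text{(path)},\\
&\{g\},\{x_1,\bar x_1\},\dots,\{x_m,\bar x_m\}&&\text{(cycle)}.
\end{align*}
A framed assignment is \emph{sorted} if the blocks fill the list in this order.

Let $w^2(j)=-b$ for each agent $j$ in the $b$-th block.
The surplus of $y$ under $w^2$ is the same in all sorted assignments.
Since $\psi_y(\lambda(e))\le-\delta$, we can choose $w^2(e)$ so that this value is zero.
In a framed assignment that is not sorted, two agents from different blocks are in the wrong order, and exchanging them raises the surplus by at least $\delta$.
The sorted assignments are thus the maximizers among the framed ones, and every other framed assignment has surplus at most $-\delta$ under $w^2$.

\medskip\noindent\emph{The third part and the checkers.}
In a sorted assignment, the block $\{x_k,\bar x_k\}$ occupies two consecutive entries $p_k,q_k$ of the list.
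Let $\xi_k=1$ if $x_k$ is on the earlier entry $p_k$, and $\xi_k=0$ otherwise.
This is a bijection between the sorted assignments and $\{0,1\}^m$.

Write $c_0=y$.
For each $r\in\{0,\dots,s\}$, the gap $\Delta_{rk}=\psi_{c_r}(p_k)-\psi_{c_r}(q_k)$ is independent of $\xi$ and at least $\delta$.
Indeed, compared with $q_k$, the node $p_k$ is at least as close to $c_r$ and strictly farther from $h$.
Let $a$ be the coefficient of $\xi_k$ in $\ell_r$.
Give $c_r$ utility $|a|/\Delta_{rk}$ for $x_k$ if $a\ge0$, and for $\bar x_k$ otherwise.
For $r=0$, these values go into $w^3$.
The resulting surplus in a sorted assignment is $\ell_r(\xi)$ plus a constant.

We cancel the constant by one more utility.
For $r=0$, we use $w^3(e)$.
For a checker, we use her utility for $y$, noting that $\psi_{c_r}(0)\ge\delta$.
If this would require a negative utility on the path, we use a positive utility for $g$ instead, noting that $\psi_{c_r}(n-2)=f(n-2-r)-f(1)\le-\delta$.
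This ensures $(*)$.

\medskip\noindent\emph{Correctness.}
The number $\|w\|=f(1)\sum_j|w(j)|$ bounds the absolute value of any surplus under $w$.
Put
\[
K_2=\frac{\|w^3\|+1}{\delta},\qquad K_1=\frac{\|K_2w^2+w^3\|+1}{\delta}.
\]
In an assignment that is not sorted, either an agent other than $y$ has a beneficial jump, or $y$ has surplus at most $-1$.
In a sorted assignment, the fans and $e$ have no beneficial jump, and the surplus of $c_r$ is $\ell_r(\xi)$ for $r=0,\dots,s$.
The game therefore has the desired property.
As $f$ is efficient, it can be constructed in polynomial time.

Given a \textsc{Partition} instance $a_1,\dots,a_m$, take $\ell_0(\xi)=\sum_ka_k(\xi_k-\frac12)$ and $\ell_1=-\ell_0$.
This proves hardness on paths and on cycles.
On a cycle with one empty node, the reflection exchanging $\lambda(i)$ and $h$ permutes the nodes of the other agents, so $\sum_{j\ne i}\psi_i(\lambda(j))=0$.
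Adding one constant to all $u_i(j)$ with $j\ne i$ therefore changes no surplus.
A large constant gives (ii).

For the last assertion, we reduce from \textsc{Exact 3-Cover}, assuming that every element lies in some set.
Use one variable per set, let $\ell_0=\frac12$, and for each element $\rho$ take the two functions $\sum_{T\ni\rho}\xi_T-\frac12$ and $\frac32-\sum_{T\ni\rho}\xi_T$.
For the reciprocal function, $\delta=1/(n(n+1))$, so all utilities above are polynomially bounded.
Round them up to multiples of $1/(4n)$.
This leaves the fans and $e$ unchanged and preserves $(*)$, so Claim~\ref{cl:frame} still applies.
Every surplus changes by less than $\frac14$, while $|\ell_r(\xi)|\ge\frac12$ for all $r$ and $\xi$.
The set of jump stable assignments is thus unchanged, and it remains to multiply all utilities by $4n$.
\end{proof}

\section{A Dichotomy}\label{sec:dichotomy}

A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs.
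When we restrict \JS{} to a class, membership of the topology graph in the class is promised.

\begin{theorem}\label{thm:main}
Let $\mathcal G$ be a hereditary class, or the class of connected graphs in a hereditary class.
For any efficient distance factor function, \JS{} on $\mathcal G$ is solvable in polynomial time if $\kappa$ is bounded on $\mathcal G$, and is NP-complete otherwise.
\end{theorem}

Apart from paths, there are two sources of hardness.
We give a reduction for each, and then show that one of them must be present.

The first is a \emph{two-class family}.
It has one graph for each $M\ge2$, with node set $P\cup Q\cup X$.
Each of $P$ and $Q$ consists of $M$ twins, and the nodes of $P$ are not twins of those of $Q$.
The set $X$ and the pattern of adjacencies within and between $P$, $Q$, and $X$ do not depend on $M$.
Complete bipartite graphs $K_{M,M}$ are an example.

\begin{lemma}\label{lem:two}
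For any efficient distance factor function, \JS{} is NP-hard on every two-class family.
\end{lemma}

\begin{proof}
Let $(R,S)$ be an instance of \textsc{Exact 3-Cover} with $S\ne\emptyset$, and let $r=|X|$.
Create a \emph{group} of $r+3$ agents for each $T\in S\cup\{0,1\}$, and fix a representative $j_T$ in it.
Use the graph with $M=n-r-1$.
Since $M+r<n<2M$, every assignment puts agents in both $P$ and $Q$, and leaves an empty node in $P\cup Q$.

For $\rho\in R$, define a linear form on vectors $D\in\mathbb R^N$ by
\[
\ell_\rho(D)=\sum_{T\in S:\,\rho\in T}(D_{j_T}-D_{j_0})-(D_{j_1}-D_{j_0}).
\]
Its coefficients $a_j$ sum to zero.
Fix two members $i,i'$ of group $0$ other than $j_0$.
Setting $u_i(j)=u_j(i')=a_j$ and $u_j(i)=u_{i'}(j)=-a_j$ for all representatives $j$ defines a circulation.
Apply Lemma~\ref{lem:circ}, with $u^0=0$, to these $|R|$ circulations and to all triangles within groups.
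All their entries are integers, so $\delta$ can be taken as the inverse of a common denominator of $f(1),\dots,f(|V|)$.
The reduction thus runs in polynomial time.
It remains to show that an assignment neutral for all these circulations exists if and only if there is an exact cover.

Given an exact cover, put its groups and group $1$ in $P$, and all other groups in $Q$.
Each side receives at most $n-r-3\le M$ agents.
Let $\xi$ be the indicator vector of the agents in $P$.
In each circulation, the utility vector of every agent is orthogonal to $\xi$ and to the all-ones vector.
For a fixed agent $k$ and empty node $h$, the number $F(\lambda(k),\lambda(j))-F(h,\lambda(j))$ depends only on $\xi_j$ for $j\ne k$, and is hence an affine function of $\xi_j$.
All surpluses are therefore zero.

Conversely, let $\lambda$ be neutral.
For empty nodes $h,h'$, put $D_j=F(h,\lambda(j))-F(h',\lambda(j))$.
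Subtracting the surpluses for $h$ and $h'$ shows that
\begin{equation}\label{eq:holes}
D\text{ is constant on each group, and }\ell_\rho(D)=0\text{ for all }\rho\in R.
\end{equation}
Moreover, $D$ has a single value on the agents in $P$, and a single value on those in $Q$.

\begin{claim}
There are empty nodes $h,h'$ for which these two values differ.
\end{claim}

\begin{proof}\renewcommand{\qedsymbol}{$\vartriangleleft$}
For $v\in V$, let $\theta(v)=F(p,v)-F(q,v)$, where $p\in P\setminus\{v\}$ and $q\in Q\setminus\{v\}$ are arbitrary.
If both $P$ and $Q$ contain empty nodes, then $\theta\circ\lambda$ is constant on each group by \eqref{eq:holes}.
If $P$ is full, then only $r+1$ agents lie outside $P$, so every group has two members in $P$.
Apply \eqref{eq:triangle} to these two, any third member, and an empty node in $Q$.
It follows that $\theta\circ\lambda$ is constant on all of $N$.
The same holds if $Q$ is full.

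Suppose first that $\theta$ has different values on $P$ and $Q$.
Both sets hold agents, so neither is full, and we may take $h\in P$ and $h'\in Q$.

Otherwise, $F_{PP}+F_{QQ}=2F_{PQ}$, where these are the values of $F$ within $P$, within $Q$, and between $P$ and $Q$.
If $P$ or $Q$ consists of isolated nodes, all three values are zero.
If not, then $F_{PP},F_{QQ}\in\{f(1),f(2)\}$, and $F_{PQ}$ cannot lie strictly between $f(2)$ and $f(1)$.
So the three values are equal in either case, and $\theta$ vanishes on $P\cup Q$.
Every group has a member in $P\cup Q$, so $\theta$ vanishes on every occupied node.

As the nodes of $P$ are not twins of those of $Q$, some $x\in X$ is adjacent to exactly one of the two sets.
Then $\theta(x)\ne0$, so $x$ is empty.
Take $h=x$, and let $h'$ be an empty node in $P\cup Q$.
\end{proof}

Choose $h,h'$ as in the claim.
Since every group has a member in $P\cup Q$, the vector $D$ takes exactly two values.
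Subtracting $D_{j_0}$ and scaling gives a non-zero vector $\xi\in\{0,1\}^N$ with $\xi_{j_0}=0$.
By \eqref{eq:holes}, it is constant on groups and satisfies $\sum_{T\ni\rho}\xi_{j_T}=\xi_{j_1}$ for all $\rho$.
If $\xi_{j_1}$ were zero, all of $\xi$ would vanish.
Hence $\xi_{j_1}=1$, and the sets $T\in S$ with $\xi_{j_T}=1$ form an exact cover.
\end{proof}

The second source of hardness consists of five \emph{pair families}.
Each has one graph for every $m\ge2$, built from $m$ pairs of nodes $\{a_k,b_k\}$:
\begin{itemize}
\item the \emph{matching} has only the edges $a_kb_k$;
\item the \emph{subdivided star} is the matching together with an \emph{apex} adjacent to every $a_k$;
\item the \emph{windmill} is the matching together with an apex adjacent to all other nodes;
\item the \emph{thin spider} is the matching together with all edges among $a_1,\dots,a_m$;
\item the \emph{cocktail party graph} is the complement of the matching.
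\end{itemize}

\begin{lemma}\label{lem:pairs}
For any efficient distance factor function, \JS{} is NP-hard on each pair family.
\end{lemma}

\begin{proof}
Each surplus under $-u$ on the cocktail party graph is $(f(1)-f(2))/f(1)$ times the corresponding surplus under $u$ on the matching.
It therefore suffices to treat the first four families.

Let $(\Gamma,k)$ be an instance of \textsc{Clique}, where $k\ge2$ and $t=\binom k2\le|E(\Gamma)|$.
Create a \emph{vertex agent} for each vertex of $\Gamma$, and three \emph{edge agents} for each edge.
Add $k$ \emph{guards}, $3(|E(\Gamma)|-t)$ \emph{prizes}, and two agents $z,z'$, all of whose utilities are zero.
Let $K=nf(1)/\min_{d\le3}(f(d)-f(d+1))$.
\begin{itemize}
\item An edge agent has utility $K$ for $z$, and utility $1$ for each prize and for the vertex agents of her two endpoints.
\item A vertex agent has utility $-K$ for $z$, utility $0$ for the guards, and utility $-1$ for all other agents.
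\end{itemize}
Use the graph with $m=n+1$, so that some pair is always entirely empty.
Two agents in the same pair are \emph{partners}.

By the choice of $K$, a jump that changes the distance to $z$ is beneficial for an edge agent exactly when it decreases this distance, and for a vertex agent exactly when it increases it.
Call a node \emph{regular} if it belongs to a pair that does not contain $z$.
In the subdivided star and the thin spider, the nodes farthest from $z$ are exactly the regular $b$-nodes, and all regular $a$-nodes are one step closer.
In the matching and the windmill, the nodes farthest from $z$ are exactly the regular nodes.

Call a jump \emph{parallel} if it leads from a regular node to a regular node of another pair and preserves the distance to $z$.
Such a jump changes only the agent's distances to her old and new partners.
It changes the utility of agent $i$ by
\[
\bigl(f(1)-F(a_1,b_2)\bigr)\cdot\bigl(u_i(\text{new partner})-u_i(\text{old partner})\bigr),
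\]
where a missing partner counts as $0$.
The first factor is positive.

Suppose that $\Gamma$ has a clique of size $k$.
Put $z$ on the apex if there is one, and on $a_1$ otherwise.
Put $z'$ on $b_1$.
Place the edge agents on $a$-nodes and the vertex agents on $b$-nodes, using a new pair for each.
Give a guard as partner to each vertex agent of the clique, and a prize to each edge agent whose edge is not in the clique.
No edge agent can get closer to $z$, and no vertex agent can get farther from $z$.
Any jump of theirs that preserves the distance to $z$ is either parallel or changes no distance to another agent.
A vertex agent, or an edge agent with a prize, cannot find a better partner.
For any other edge agent, all prizes and both endpoints already have partners.
The assignment is thus jump stable.

Conversely, consider a jump stable assignment.
Since there is an empty pair, every vertex agent is on a regular node.
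In the subdivided star and the thin spider, this is a $b$-node, and every edge agent on a regular node is on an $a$-node.
The partner of a vertex agent, if she has one, must be a guard; otherwise she would make a parallel jump to the empty pair.

Now take an edge agent on a regular node who does not have a prize as her partner.
She has utility $0$ for her partner, if any.
If one of her endpoints had no partner, she could gain by a parallel jump.
So both endpoints have guards as partners.
At most two agents other than $z$ are on non-regular nodes, and hence this argument applies to at least $3t-2$ edge agents.
They represent at least $t$ distinct edges, whose endpoints lie among at most $k$ vertices.
These vertices form a clique of size $k$.
\end{proof}

To show that our list is complete, we use Ramsey's theorem and the following result of \citet{BB}.
For every $m$, a $0/1$ matrix with sufficiently many distinct rows contains, after permuting rows and columns, an $m\times m$ submatrix of one of three forms: its $(i,j)$ entry is $1$ exactly when $i=j$, exactly when $i\ne j$, or exactly when $i\le j$.

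\begin{lemma}\label{lem:ramsey}
Let $\mathcal G$ be as in Theorem~\ref{thm:main}.
If $\kappa$ is unbounded on $\mathcal G$, then $\mathcal G$ contains all paths, a two-class family, or a pair family.
\end{lemma}

\begin{proof}
Deleting one of two twins preserves connectivity.
By heredity, it is therefore enough to find arbitrarily large members of one family in $\mathcal G$.

Suppose first that the number of twin classes is bounded on $\mathcal G$.
Then, for every $M\ge2$, some graph in $\mathcal G$ has two twin classes of size at least $M$.
Keep $M$ nodes from each of these two classes and one node from every other class.
The resulting graph is in $\mathcal G$, and the two classes remain distinct.
It belongs to one of finitely many two-class families, so one of these occurs for arbitrarily large $M$.

Suppose now that the number of twin classes is unbounded.
By Ramsey's theorem, we find arbitrarily large cliques or independent sets whose members lie in distinct twin classes.
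These members have distinct neighborhoods outside the set.
Apply the matrix theorem to these neighborhoods, and then Ramsey's theorem to the selected columns.
For arbitrarily large $m$, we obtain disjoint sets $A=\{a_1,\dots,a_m\}$ and $B=\{b_1,\dots,b_m\}$ in a graph of $\mathcal G$, each a clique or an independent set, with one of the three patterns between them.
We may assume that the same case occurs for all $m$.
Let $m=2M+1$.
\begin{itemize}
\item \emph{The nodes $a_i,b_j$ are adjacent exactly when $i\le j$.}
Take $P=\{a_1,\dots,a_M\}$, $Q=\{a_{M+1},\dots,a_{2M}\}$, and $X=\{b_M,b_{2M}\}$.
This gives a two-class family of connected graphs.
\item \emph{They are adjacent exactly when $i\ne j$.}
If $A$ and $B$ are cliques, we have a cocktail party graph.
Otherwise, $P=\{a_1,\dots,a_M\}$, $Q=\{b_{M+1},\dots,b_{2M}\}$, and $X=\emptyset$ give a two-class family of connected graphs.
\item \emph{They are adjacent exactly when $i=j$.}
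If $A$ and $B$ are cliques, take $P$ and $Q$ as in the previous case, with $X=\{a_m,b_m\}$.
If just one of them is a clique, we have a thin spider.
If neither is, we have a matching.
\end{itemize}
All these graphs except the matching are connected.
So the only case left is that $\mathcal G$ is the class of connected members of a hereditary class, and its graphs have arbitrarily large induced matchings.
Shortest paths are induced, so we may also assume that the diameter is bounded on $\mathcal G$.

There is then a least $d$ with the following property: for arbitrarily large $m$, some graph in $\mathcal G$ has an induced matching $a_1b_1,\dots,a_mb_m$ and a root at distance exactly $d$ from every $a_i$.
Clearly $d\ge1$.
Fix a sequence of such examples with $m\to\infty$.

Suppose that, along this sequence, a single node $x$ can be adjacent to arbitrarily many of the $a_i$.
Among these indices, keep either those for which $x$ is adjacent to $b_i$ or those for which it is not, whichever are more numerous.
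We obtain arbitrarily large windmills or subdivided stars.

Otherwise, let $C$ be a minimal set of nodes at distance $d-1$ from the root such that every $a_i$ has a neighbor in $C$.
Then $|C|\to\infty$.
By minimality, each $c\in C$ is the only neighbor in $C$ of some $a_i$; choose one such $a_i$ for each $c$.
A clique in $C$ together with its chosen nodes induces a thin spider.
An independent set in $C$ together with its chosen nodes induces a matching, whose size is bounded by the minimality of $d$.
Ramsey's theorem therefore gives arbitrarily large thin spiders.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\kappa\le k$ on $\mathcal G$.
Find a largest twin class, and try each of the at most $(n+1)^k$ ways of deciding which agent, if any, occupies each node outside it.
If the remaining agents fit into the class, all ways of placing them there differ by an automorphism, so it suffices to test one of them.
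This takes polynomial time.

If $\kappa$ is unbounded, Lemma~\ref{lem:ramsey} shows that Theorem~\ref{thm:paths}, Lemma~\ref{lem:two}, or Lemma~\ref{lem:pairs} applies.
\end{proof}

\section{Discussion}

We have identified the topologies that guarantee a jump stable assignment and, assuming $\mathrm P\ne\mathrm{NP}$, the hereditary classes on which existence can be decided efficiently.
Both answers are governed by twins, and neither depends on the choice of an efficient distance factor function.

Several questions remain.
Our dichotomy uses heredity to pass to convenient subgraphs.
We expect hardness on every sequence of graphs $G_m$ that can be constructed in time polynomial in $m$ and satisfies $\kappa(G_m)\ge m$, such as the square grids, but we have not proved this.
Our reductions for cycles and for two-class families use utilities of exponential magnitude, and it would be interesting to know whether small utilities suffice there.
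Finally, a classification for non-negative utilities must settle the case of paths, where we do not know whether a jump stable assignment always exists once agents may have three or more friends.

\begin{thebibliography}{99}

\bibitem[Aziz(2013)]{Aziz}
H.~Aziz.
Stable marriage and roommate problems with individual-based stability.
In \emph{Proceedings of AAMAS}, 2013. arXiv:1204.1628.

\bibitem[Balogh and Bollob\'as(2005)]{BB}
J.~Balogh and B.~Bollob\'as.
Unavoidable traces of set systems.
\emph{Combinatorica}, 25, 2005.

\bibitem[Bullinger and Suksompong(2023)]{BS}
M.~Bullinger and W.~Suksompong.
Topological distance games.
In \emph{Proceedings of AAAI}, pages 5549--5556, 2023.
Theorem numbers refer to the full version, arXiv:2211.11000.

\bibitem[Ceylan et~al.(2023)]{CCR}
E.~Ceylan, J.~Chen, and S.~Roy.
Optimal seat arrangement: What are the hard and easy cases?
arXiv:2305.10381, 2023.

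\bibitem[Chudnovsky et~al.(2015)]{CKOS}
M.~Chudnovsky, R.~Kim, S.~Oum, and P.~Seymour.
Unavoidable induced subgraphs in large graphs with no homogeneous sets.
arXiv:1504.05322, 2015.

\bibitem[Deligkas et~al.(2024)]{DEKS}
A.~Deligkas, E.~Eiben, D.~Knop, and \v{S}.~Schierreich.
Individual rationality in topological distance games is surprisingly hard.
In \emph{Proceedings of IJCAI}, 2024. arXiv:2404.14128.

\bibitem[Deligkas et~al.(2026a)]{DEGKS}
A.~Deligkas, E.~Eiben, T.-L.~Goldsmith, D.~Knop, and \v{S}.~Schierreich.
Stability in distance preservation games on graphs.
In \emph{Proceedings of AAMAS}, 2026. arXiv:2602.15784.

\bibitem[Deligkas et~al.(2026b)]{DESV}
A.~Deligkas, E.~Eiben, \v{S}.~Schierreich, and A.~A.~Voudouris.
Network allocation games with anonymous preferences.
In \emph{Proceedings of SAGT}, 2026. arXiv:2607.23248.

\bibitem[Garey and Johnson(1979)]{GJ}
M.~R.~Garey and D.~S.~Johnson.
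\emph{Computers and Intractability: A Guide to the Theory of NP-Completeness}.
W.~H.~Freeman, 1979.

\bibitem[Lozin(2016)]{Lozin}
V.~Lozin.
Graph parameters, Ramsey theory and the speed of hereditary properties.
arXiv:1608.07727, 2016.

\end{thebibliography}

\end{document}
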